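\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=0.9in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem*{eg}{Example}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Ub}{\overline{\mathcal{U}}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\R}{\mathscr{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
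\newcommand{\bla}{{\boldsymbol{\lambda}}}
\newcommand{\bmu}{{\boldsymbol{\mu}}}
\newcommand{\proj}{\text{-}\mathrm{proj}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title[KLR algebras and Hecke categories in types $\mathtt D$ and $\mathtt E$]
{Morita equivalences between KLR algebras and Hecke categories in types $\mathtt D$ and $\mathtt E$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Hecke category of a simply laced Weyl group acts on the zero weight space of every categorical representation with small weights.
For minuscule weights with small sum, we show that the zero weight tensor product algebra is graded Morita equivalent to an anti-spherical Hecke category.
We hence identify all level one cyclotomic KLR algebras of type $\mathtt D$, up to graded Morita equivalence, with subquotients of the type $\mathtt D$ arc algebras.
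\end{abstract}

\maketitle

\section{Introduction}

A Dynkin diagram gives rise to two families of diagrammatic algebras.
The KLR algebras \cite{KL09,Rou08} belong to the quantum group: their cyclotomic quotients categorify its irreducible representations \cite{KK12}, and Webster's tensor product algebras categorify the tensor products of these \cite{Web17}.
The Hecke category \cite{EK10,EW16} belongs to the Weyl group, and it governs category $\mathcal O$ and the ($p$-)Kazhdan--Lusztig polynomials.

In type $\mathtt A$ the two families are tied together by Schur--Weyl duality.
Mackaay, Sto\v si\'c and Vaz constructed a functor from the Hecke category to a quotient of the categorified quantum group \cite{MSV13}, and an affine version underlies the tilting character formula of Riche and Williamson \cite{RW18}.
Tensor product algebras describe parabolic category $\mathcal O$ \cite{Web17}, and the level two cyclotomic KLR algebras are described by Khovanov's arc algebras \cite{BS11}.

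To the best of our knowledge, no such dictionary has been found in types $\mathtt D$ and $\mathtt E$.
There is an arc algebra of type $\mathtt D$ \cite{ES16}, but its translation functors categorify a coideal subalgebra, and they lead to Nazarov--Wenzl algebras in place of KLR algebras \cite{ES18}.
On the KLR side, the adjoint representation is categorified by zigzag algebras \cite{HK01}, and Mathas and Tubbenhauer have studied bases of projective modules and decomposition numbers in level one by means of crystals \cite{MT}.
The level one algebras of type $\mathtt C$ were determined up to Morita equivalence by Bowman, Muth, Speyer and Sutton, through a reduction to a Dynkin subdiagram \cite{BMSS}.
In type $\mathtt D$ this kind of reduction only takes us as far as a zero weight space, and the corresponding problem has remained open.
There is, however, geometric evidence for a link with the Weyl group.
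The zero weight spaces of Broer's \emph{small} representations \cite{Bro95} are described by the Springer correspondence \cite{Ree98,AH13}, and certain quiver varieties of type $\mathtt D$ are Slodowy varieties \cite{HL14}.

In this paper we construct the dictionary, over an arbitrary field, and we use it to solve the level one problem in type $\mathtt D$.
We first show that $B_i\mapsto F_iE_i$ extends to an action of the Hecke category on the zero weight space of any categorical representation with small weights (Theorem~\ref{thm:action}).
We then take a sequence $\bla$ of minuscule weights with small sum, and prove that the zero weight tensor product algebra $T^\bla_0$ is graded Morita equivalent to the anti-spherical Hecke category of an explicit parabolic subgroup $W_K\leq W$ (Theorem~\ref{thm:morita}).
Examples are listed in Table~\ref{table}.
Finally, we prove that every non-zero, non-simple level one cyclotomic KLR algebra of type $\mathtt D$ is graded Morita equivalent to the `$j$ cup' subquotient of an arc algebra $\D_m$, where $m$ and $j$ are read off from the weight (Theorem~\ref{thm:levelone}).

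\begin{table}[ht]
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|cccccc}
W&\mathtt D_n&\mathtt D_n&\mathtt D_n&\mathtt E_6&\mathtt E_6&\mathtt E_7\\ \hline
\bla&(\La_n,\La_n^*)&(\La_1,\La_1)&(\La_1,\La_{n-1},\La_n^*)&(\La_1,\La_6)&(\La_1,\La_1,\La_1)&(\La_7,\La_7)\\
W_K&\mathtt A_{n-1}&\mathtt D_{n-1}&\mathtt A_{n-2}&\mathtt D_5&\mathtt D_4&\mathtt E_6
\end{array}
\]
\caption{Instances of Theorem~\ref{thm:morita}. Here $\La^*=-w_0\La$.}
\label{table}
\end{table}

It follows that the graded decomposition numbers of $T^\bla_0$ are anti-spherical $p$-Kazhdan--Lusztig polynomials, and that over $\mathbb C$ its module category is the principal block of a parabolic category $\mathcal O$.
The first column of the table says that the type $\mathtt D$ arc algebra is the basic algebra of a tensor product algebra for two half-spin representations.
We also classify the level one algebras of type $\mathtt D$ up to graded Morita equivalence, and we see that their simple characters are independent of the field.

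The main obstacle is that a small representation of type $\mathtt D$ or $\mathtt E$ can contain both $S^3\mathbb C^3$ and its dual upon restriction to $\fsl_3$.
The action of a subdiagram then fails to factor through the Schur quotient used in \cite{MSV13,RW18}.
The indecomposable object $B_{sts}$ breaks into two pieces, and the six-valent vertex becomes a sum of two terms.
We control these terms by showing that two flag variety representations together detect every relation of the Hecke category.

\section{Background}

\subsection{Cyclotomic KLR algebras and small weights}

Throughout, $\Bbbk$ is a field and $\fg$ is a simple Lie algebra of type $\mathtt A$, $\mathtt D$ or $\mathtt E$ and of rank at least $2$.
It has simple roots $\alpha_i$ and fundamental weights $\La_i$ for $i\in I$, numbered as in Bourbaki, root lattice $\mathsf Q$ and Weyl group $W$.
We normalise the invariant form so that $a_{ij}=(\alpha_i,\alpha_j)$ is the Cartan matrix.
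We call $i$ and $j$ {\sf adjacent} if $a_{ij}=-1$ and {\sf distant} if $a_{ij}=0$.
The spaces $\Hom$ and $\End$ include morphisms of all degrees.

\begin{defn}
A weight $\mu\in\mathsf Q$ is {\sf small} if the convex hull of $W\mu$ does not contain twice a root.
\end{defn}

If $\La$ is dominant and small, then all weights of the irreducible module $V(\La)$ are small.
For $\fsl_n$ we regard $\mathsf Q$ as the vectors in $\Z^n$ with sum zero.
Such a vector is small if and only if its entries are all at least $-1$ or all at most $1$.

Orient the Dynkin diagram.
We use the KLR polynomials $Q_{ij}(u,v)=u-v$ for $i\to j$ and $Q_{ij}=1$ for distant $i,j$.
Since the diagram is a tree, other choices give isomorphic algebras.
We let $\U=\U(\fg)$ be the Karoubi envelope of the cyclic Kac--Moody 2-category of \cite{BHLW16}, with bubble parameters $c_{i,0}=1$.
Its 1-morphisms are generated by the biadjoint pairs $E_i$, $F_i$.
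Its 2-morphisms are spanned by diagrams up to isotopy, with regions labelled by weights.
We require two standard facts from \cite[Section 3]{KL10}.
\begin{enumerate}
\item[(U1)] We have $E_iF_j\cong F_jE_i$ for $i\neq j$.
Let $r=(\mu,\alpha_i)$.
Then $E_iF_i1_\mu\cong F_iE_i1_\mu\oplus[r]1_\mu$ if $r\geq0$, and $F_iE_i1_\mu\cong E_iF_i1_\mu\oplus[-r]1_\mu$ if $r\leq0$, where the quantum integers record grading shifts.
\item[(U2)] The algebra $\End(1_\mu)$ is generated by the anticlockwise bubbles (real or fake) of positive degree.
As a module over it, the space of 2-morphisms between two words is spanned by one diagram for each matching of the endpoints, with dots added.
\end{enumerate}
By (U2), morphism spaces are finite dimensional in each degree, so the Krull--Schmidt theorem holds in $\U$ and in its quotients.

We write $\R^\La_\beta$ for the {\sf cyclotomic KLR algebra}, and $A\proj$ for the category of finitely generated graded projective $A$-modules.

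\begin{thm}\label{thm:cyc}
Let $\La$ be a dominant weight.
\begin{enumerate}
\item[(i)] \cite{KK12,Web17} The 2-category $\U$ acts on $\bigoplus_\beta\R^\La_\beta\proj$.
The Grothendieck group is $V(\La)$, with $\R^\La_\beta$ in weight $\La-\beta$.
\item[(ii)] \cite[Section 5.1]{Rou08}, \cite[Theorem 4.25]{Rou12} Suppose that an integrable, idempotent complete graded 2-representation is generated by an object $M$ of weight $\La$, with $\End(M)=\Bbbk$ and $E_iM=0$ for all $i$.
Then it is equivalent to the one in \textup{(i)}.
\item[(iii)] \cite[Proposition 3.10]{SVV17} The algebra $\R^\La_\beta$ has a symmetrising form supported in degree $2(\La,\beta)-(\beta,\beta)$.
\end{enumerate}
\end{thm}

\subsection{Tensor product algebras}\label{sec:tensor}

Let $\bla=(\la_1,\dots,\la_r)$ be a sequence of minuscule dominant weights, and let $T^\bla=\bigoplus_\mu T^\bla_\mu$ be the {\sf tensor product algebra}.
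We use only the following properties from \cite[Sections 4 and 5]{Web17}; see also \cite[Section 3.2]{LoW15}.

The 2-category $\U$ acts on the finite dimensional $T^\bla$-modules by exact functors which preserve projectives.
The $T^\bla_\mu$-modules form a highest weight category.
Its poset consists of the tuples $\bmu=(\mu_1,\dots,\mu_r)$ with $\mu_k\in W\la_k$ and $\sum_k\mu_k=\mu$, ordered by
\[
\bmu\succeq\bmu'\quad\Longleftrightarrow\quad \mu_1+\dots+\mu_k\leq\mu_1'+\dots+\mu_k'\ \text{ for all }k.
\]
We denote the simple, standard, costandard and projective modules by $L(\bmu)$, $\Delta(\bmu)$, $\nabla(\bmu)$ and $P(\bmu)$.
The module $E_i\Delta(\bmu)$ has a standard filtration with one factor for each $k$ such that $(\mu_k,\alpha_i)=-1$, obtained by replacing $\mu_k$ with $\mu_k+\alpha_i$.
The analogous statement holds for $F_i$.
The graded Grothendieck group is the $U_q(\fg)$-module $V(\la_1)\otimes\dots\otimes V(\la_r)$, and the standard modules correspond to the pure tensors of weight vectors.

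\subsection{Hecke categories}\label{sec:hecke}

Let $\cH$ be the {\sf Hecke category} of \cite{EW16} over $\Bbbk$, for the realisation in which the polynomial ring is freely generated by the $\alpha_i$.
It has a Bott--Samelson object $B_{\underline w}=B_{i_1}\cdots B_{i_\ell}$ for each word $\underline w$ in $I$.
Its morphisms are generated by polynomials, the spots $\eta_i:\mathbf 1\to B_i$ and $\varepsilon_i:B_i\to\mathbf 1$, the trivalent vertices, and the four- and six-valent vertices.
The relations fall into four groups.
\begin{enumerate}
\item[(H1)] The Frobenius and needle relations, the relation $\varepsilon_i\eta_i=\alpha_i$, and polynomial forcing:
\begin{equation}\label{eq:forcing}
B_i\,\alpha_j=(\alpha_j-a_{ij}\alpha_i)\,B_i+a_{ij}\,\eta_i\varepsilon_i .
\end{equation}
\item[(H2)] The four-valent vertices are invariant under rotation, and a strand slides freely across any diagram whose colours are distant from its own.
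\item[(H3)] For adjacent $i,j$ there are three relations.
Rotation invariance of the six-valent vertex has degree $0$ and boundary $ijijij$.
The Jones--Wenzl relation, which evaluates this vertex with a spot on one leg, has degree $1$ and boundary $ijiji$.
Associativity has degree $-1$ and boundary $iijijij$.
\item[(H4)] For each subdiagram of type $\mathtt A_3$, the Zamolodchikov relation equates two morphisms of degree $0$ from $B_1B_2B_1B_3B_2B_1$ to $B_3B_2B_3B_1B_2B_3$.
\end{enumerate}
The Karoubi envelope of $\cH$ has indecomposable objects $B_w$ for $w\in W$.
If $\underline w$ is a reduced word for $w$, then $B_{\underline w}$ is the direct sum of $B_w$ and shifts of objects $B_y$ with $y<w$ \cite[Theorem 6.25]{EW16}.

In type $\mathtt A_{n-1}$, put $R=\Bbbk[z_1,\dots,z_n]$.
The {\sf Soergel functor} from $\cH$ to graded $R$-bimodules sends $B_i$ to a shift of $R\otimes_{R^{s_i}}R$ and $\alpha_i$ to $z_i-z_{i+1}$.
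The bimodule maps between two Bott--Samelson bimodules form a free $R$-module, whose graded rank is the standard pairing of their classes in the Hecke algebra \cite{EK10,EW16,Abe21}.
We refer to this as the {\sf Hom formula}.
On the Kazhdan--Lusztig basis the pairing satisfies
\begin{equation}\label{eq:pairing}
(b_x,b_y)\in\delta_{xy}+q\Z[q]\qquad\text{and}\qquad (b_x,b_y)\in q^{\ell(x)+\ell(y)}\Z[q^2,q^{-2}].
\end{equation}

For $K\subseteq I$, let $W^K$ be the set of minimal length representatives of $W/W_K$.
The {\sf anti-spherical Hecke category} $\cN_K$ is obtained from $\cH$ by killing the words which end in a letter of $K$ and the diagrams with some $\alpha_i$ in the rightmost region, and then taking the Karoubi envelope.
It is a left $\cH$-module with indecomposable objects $B_x$ for $x\in W^K$.
On the free abelian group with basis $\{N_x\mid x\in W^K\}$, let $b_sN_x=N_x+N_{sx}$ if $sx\in W^K$, and $b_sN_x=0$ otherwise.
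The anti-spherical light leaves span the morphism spaces of $\cN_K$ (see \cite[Theorem 5.3]{LW22} and \cite[Section 4.5]{RW18}), and so
\begin{equation}\label{eq:leaves}
\dim\Hom_{\cN_K}(\mathbf 1,B_{i_1}\cdots B_{i_\ell})\leq\text{the coefficient of $N_1$ in }b_{i_1}\cdots b_{i_\ell}N_1 .
\end{equation}

\subsection{Arc algebras of type $\mathtt D$}\label{sec:arc}

Let $(W,W_K)$ have type $(\mathtt D_m,\mathtt A_{m-1})$ with $m\geq4$, and set
\[
\D_m=\End_{\cN_K}\Big(\bigoplus_{x\in W^K}B_x\Big).
\]
We call this the {\sf arc algebra}.
Mills has presented it by a quiver and relations, and has shown that it is isomorphic to the diagram algebra of \cite{ES16} when $-1$ is a square in $\Bbbk$ \cite[Theorem A]{Mil}.

We identify $W^K$ with the sequences of $m$ symbols $\wedge$, $\vee$ in which the number of $\wedge$'s is even.
The {\sf cup diagram} of $x$ is drawn by repeatedly joining neighbouring unmatched pairs $\vee\wedge$, until the unmatched symbols read $\wedge^a\vee^b$.
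We then join the remaining $\wedge$'s in pairs from the left by decorated cups.
Let $c(x)$ be the total number of cups.
The anti-spherical $p$-Kazhdan--Lusztig polynomials of this pair are independent of $p$ \cite[Theorem A]{BDHN}, and they are given by the orientations of cup diagrams (see \cite{ES16} and \cite[Section 2]{Mil}).
In particular, over any field,
\begin{equation}\label{eq:end}
\dim_q\End_{\cN_K}(B_x)=(1+q^2)^{c(x)} .
\end{equation}

\begin{defn}
Let $e_j\in\D_m$ be the projection onto the summands $B_x$ with $c(x)\geq j$.
We define
\[
\D_m^{(j)}=e_j\D_me_j\,/\,e_j\D_me_{j+1}\D_me_j .
\]
\end{defn}

\section{The action theorem}

For a $W$-stable set of weights $\pi$, we let $\U_\pi$ be the quotient of $\U$ in which $1_\mu=0$ for all $\mu\notin\pi$.
We write $\Ub=\Ub(\fg)$ when $\pi$ is the set of small weights.
A weight in the root lattice of a connected subdiagram $J$ which is not small for $\fg_J$ is not small for $\fg$.
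We therefore have a 2-functor $\Ub(\fg_J)\to\Ub(\fg)$.

We call $\nu\in\pi$ {\sf extremal} if no element of $\pi$ is greater than the dominant conjugate $\nu^+$ of $\nu$.
We say that a 1-morphism {\sf passes through} $\nu$ if it is isomorphic to some $Y_11_\nu Y_2$.
The following lemma is standard, and we include its proof because we use it repeatedly.

\begin{lem}\label{lem:extremal}
Let $\nu\in\pi$. The following hold in $\U_\pi$.
\begin{enumerate}
\item[(i)] If $r=-(\nu,\alpha_i)>0$ and $\nu-\alpha_i\notin\pi$, then $E_i^{(r)}1_\nu$ is an equivalence from $\nu$ to $s_i\nu$.
\item[(ii)] If $\nu$ is extremal, then $\nu$ is equivalent to $\nu^+$, and every 1-morphism from $\nu$ to $\nu$ is a direct sum of shifts of $1_\nu$.
\end{enumerate}
\end{lem}

\begin{proof}
In (i) we have $F_i1_\nu=0$ and $E_i1_{s_i\nu}=0$.
The commutation isomorphisms for divided powers \cite[Section 5]{KLMS12} therefore reduce to $F_i^{(r)}E_i^{(r)}1_\nu\cong1_\nu$ and $E_i^{(r)}F_i^{(r)}1_{s_i\nu}\cong1_{s_i\nu}$.

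For (ii), suppose that $\nu=w\nu^+$ and $(\nu,\alpha_i)<0$.
Then $w^{-1}\alpha_i$ is a negative root, so $w^{-1}(\nu-\alpha_i)>\nu^+$ and $\nu-\alpha_i\notin\pi$.
Repeated use of (i) gives the equivalence, and we may now assume that $\nu=\nu^+$.
By (U1), any word is a summand of a sum of shifts of words in which every $E$ lies to the right of every $F$.
A non-empty word of this form from $\nu$ to $\nu$ is zero.
The result follows from (U2) and the Krull--Schmidt theorem.
\end{proof}

In $\Ub$ we set $B_i=F_iE_i1_0$.
We let $\eta_i$ and $\varepsilon_i$ be the cup and cap on $F_iE_i1_0$.
The trivalent vertices are given by the cup and cap on the middle two strands of $F_iE_iF_iE_i1_0$.
In any region, we let $\zeta_j$ be the anticlockwise $j$-bubble of degree $2$, divided by the scalar value of the one of degree $0$.

\begin{lem}\label{lem:onecolour}
These morphisms satisfy \textup{(H1)}, with $\alpha_j$ replaced by $\zeta_j\in\End(1_0)$.
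\end{lem}

\begin{proof}
The Frobenius relations are isotopies.
The needle contains a bubble of degree $-2$, so it vanishes, and $\varepsilon_i\eta_i=\zeta_i$ by definition.

Let $x$ and $x'$ be the dots on the right and left strands of $B_i$, and let $\zeta_j^\circ$ denote $\zeta_j$ placed between the two strands.
For our choice of $Q_{ij}$, the bubble slides of degree $2$ \cite[Section 3]{BHLW16} read
\begin{equation}\label{eq:slide}
B_i\,\zeta_j=\zeta_j^\circ+a_{ij}x,\qquad \zeta_j\,B_i=\zeta_j^\circ+a_{ij}x'.
\end{equation}
Now consider the extended $\fsl_2$ relation for the identity of $E_iF_i1_{\alpha_i}$.
Its double crossing has a region labelled $2\alpha_i$, and is therefore zero.
The remaining terms are three cap--cup diagrams, decorated respectively with a dot on the cap, a dot on the cup, and the bubble $\zeta_i$.
Rotating this relation through a right angle, we obtain
\[
\eta_i\varepsilon_i=x+x'+\zeta_i^\circ .
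\]
Together with \eqref{eq:slide}, this shows that both sides of \eqref{eq:forcing} are equal to $\zeta_j^\circ+a_{ij}x$.
\end{proof}

\begin{lem}\label{lem:decomp}
In $\Ub$ we have $B_iB_i\cong[2]B_i$, and $B_iB_j\cong B_jB_i$ for distant $i,j$.
For adjacent $i,j$ we have
\[
B_iB_jB_i\cong C_{ij}\oplus C_{ij}'\oplus B_i,
\]
where $C_{ij}$ passes through $2\alpha_i+\alpha_j$ and $C'_{ij}$ passes through $\alpha_i-\alpha_j$.
\end{lem}

\begin{proof}
The first isomorphism follows from (U1) and $1_{2\alpha_i}=0$.
The second is given by crossings of distant strands.
For the third, we apply (U1) at the weights $\alpha_i+\alpha_j$ and $\alpha_i$ to obtain
\begin{align*}
B_iB_jB_i&\cong F_iF_j(E_iF_i)E_jE_i1_0
\cong F_iF_jF_iE_iE_jE_i1_0\oplus F_i(F_jE_j)E_i1_0\\
&\cong F_iF_jF_iE_iE_jE_i1_0\oplus F_iE_jF_jE_i1_0\oplus F_iE_i1_0 .\qedhere
\end{align*}
\end{proof}

\subsection{Detecting relations on flag varieties}

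We take $\fg=\fsl_n$ with $n\in\{3,4\}$ until we reach Theorem~\ref{thm:action}.
We use the equivariant flag variety 2-representation $\Gamma_+$ of \cite[Section 6]{KL10}, transported to our parameters by rescaling the generators \cite{BHLW16,Lau20}.
It sends $\mu\in\mathsf Q$ to the ring of invariants in $R$ of the Young subgroup for $(\mu_1+1,\dots,\mu_n+1)$, and to zero if some $\mu_k<-1$.
It sends $B_i$ to the same bimodule as the Soergel functor does.
At the weight $\la_+=n\La_1$, it sends the bubbles to generators of $R^{\mathfrak S_n}$.
Reversing the Dynkin diagram and the order of the variables gives a second 2-representation $\Gamma_-$ with the same properties.
It is supported on the weights with all $\mu_k\leq1$, and its highest weight is $\la_-=n\La_{n-1}$.
Both factor through $\Ub$, and $\Gamma=\Gamma_+\oplus\Gamma_-$ is non-zero on $1_\mu$ for every small $\mu$.

We may assume that $\Gamma_\pm$ agrees with the Soergel functor on the generators in Lemma~\ref{lem:onecolour}.
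Indeed, by the Hom formula the images of the spots and trivalent vertices are multiples of the standard maps, and these multiples are non-zero by the Frobenius relations.
After rescaling the identification of $\Gamma_\pm(B_i)$, they are the standard maps for a root $\Gamma_\pm(\zeta_i)=c_i(z_i-z_{i+1})$ with $c_i\neq0$.
For adjacent $i,j$, relation \eqref{eq:forcing} gives $c_i=c_j$, because $z_j-z_{j+1}$ is not $s_i$-invariant.
We absorb the common scalar into the variables.

For a 1-morphism $Y$ from $\nu$ to $\nu$ in $\Ub$, we put $H(Y)=\Hom(1_\nu,Y)$.
Adjunction gives a bijection $H(Y_1Y_2)\cong H(Y_2Y_1)$, which we call {\sf rotation}.
It shifts all degrees by a constant, and it commutes with $\Gamma_\pm$.

\begin{lem}\label{lem:top}
Suppose that $Y$ is a summand of a 1-morphism passing through a weight in $W\la_\pm$.
Then $\Gamma_\pm$ maps $H(Y)$ bijectively onto the space of bimodule maps $\Gamma_\pm(1_\nu)\to\Gamma_\pm(Y)$.
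\end{lem}

\begin{proof}
The assertion is inherited by summands, and $\la_\pm$ is extremal.
By rotation and Lemma~\ref{lem:extremal}(ii), it is enough to consider $Y=1_{\la_\pm}$.
A real anticlockwise $i$-bubble encloses a region labelled $\la_\pm+\alpha_i$, and so it vanishes.
By (U2), the algebra $\End(1_{\la_\pm})$ is thus generated by $n$ fake bubbles, of degrees $2,4,\dots,2n$.
It surjects onto $R^{\mathfrak S_n}$, which is a polynomial ring on generators of these same degrees.
This surjection is therefore bijective.
\end{proof}

\begin{prop}\label{prop:detect}
Let $Z$ and $Z'$ be products of the $B_i$ in $\Ub(\fsl_n)$.
Suppose that there is no non-zero map of degree less than $d$ between the corresponding Bott--Samelson bimodules.
Then $\Gamma$ is injective on the 2-morphisms $Z\to Z'$ of degree $d$.
\end{prop}

\begin{proof}
Call $Y$ {\sf good} if, for each non-zero homogeneous $f\in H(Y)$ with $\Gamma(f)=0$, there exists a homogeneous $g\in H(Y)$ with $\deg g<\deg f$ and $\Gamma(g)\neq0$.
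This property is preserved by shifts, direct sums and rotation.
By adjunction, it suffices to prove that every product of the $B_i$ is good.

\smallskip\noindent{\bf Step 1.}
We show that $Y$ is good if it passes through $\nu=2\alpha_i+\alpha_j$ or $\nu=\alpha_i-\alpha_j$, with $i,j$ adjacent.
If $n=3$, then $\nu\in W\la_+\cup W\la_-$, and $\Gamma$ is injective on $H(Y)$ by Lemma~\ref{lem:top}.

If $n=4$, then $\nu^+$ is $(2,0,-1,-1)$ or $(1,1,0,-2)$.
Thus $\nu$ is extremal in the set $\pi$ of small weights outside $W\la_+\cup W\la_-$.
After rotating, we may assume that $Y$ goes from $\nu$ to $\nu$, and then that $Y$ is indecomposable.
By Lemma~\ref{lem:extremal}(ii), its image in $\U_\pi$ is either zero or a shift of $1_\nu$.
In the first case $Y$ is a summand of a 1-morphism passing through a weight in $W\la_+\cup W\la_-$, and Lemma~\ref{lem:top} applies.
In the second case $Y$ is itself a shift of $1_\nu$, since the degree zero endomorphism rings of both are local.
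Finally, $1_\nu$ is good, because $\Gamma(1_\nu)\neq0$ and $\End(1_\nu)$ is spanned by the identity and elements of positive degree.

\smallskip\noindent{\bf Step 2.}
Let $Y=B_{i_1}\cdots B_{i_\ell}$ with distinct letters.
There is only one matching of the endpoints, so by (U2) the space $H(Y)$ is spanned by $\eta_{i_1}\otimes\dots\otimes\eta_{i_\ell}$ and elements of higher degree.
This product of spots has non-zero image under $\Gamma$, so $Y$ is good.

\smallskip\noindent{\bf Step 3.}
Suppose that the word has a repeated letter, and read the word cyclically.
Let $i$ be the smallest repeated letter.
Since $i-1$ occurs at most once, there are two consecutive occurrences of $i$ with no $i-1$ between them.
If $i+1$ occurs at least twice between them, we replace them by two consecutive occurrences of $i+1$ in this stretch, and we continue in this way.
We arrive at two consecutive occurrences of a letter $k$ separated by no $k-1$ and at most one $k+1$.
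After rotating and commuting distant letters, our product contains $B_kB_k$ or $B_kB_{k+1}B_k$.
By Lemma~\ref{lem:decomp}, it is a direct sum of shifts of shorter products and of 1-morphisms covered by Step 1.
The result follows by induction on the length.
\end{proof}

We now return to an arbitrary $\fg$ and construct the action.

\begin{thm}\label{thm:action}
There is a graded monoidal functor from $\cH$ to the category of endomorphisms of the weight $0$ in $\Ub(\fg)$, with $B_i\mapsto F_iE_i1_0$ and $\alpha_i\mapsto\zeta_i$.
In particular, $\cH$ acts on the zero weight category of every 2-representation whose weights are all small.
\end{thm}

\begin{proof}
Lemma~\ref{lem:onecolour} takes care of (H1).
For distant $i,j$ we define the four-valent vertex by crossing both strands of $B_i$ over both strands of $B_j$.
As $Q_{ij}=1$, a strand in $\U$ slides freely across any diagram in distant colours.
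This and isotopy invariance give (H2), however we define the six-valent vertices in their two colours.

Let $i,j$ be adjacent, and work in the corresponding $\Ub(\fsl_3)$.
One of $C_{ij}$ and $C_{ij}'$ passes through a weight in $W\la_+$, and the other through a weight in $W\la_-$.
We call them $C_+$ and $C_-$ accordingly, so that $\Gamma_\pm(C_\mp)=0$.
Let $v$ be the image of the six-valent vertex under the Soergel functor.
By Lemma~\ref{lem:top} and adjunction, the restriction of $v$ to $\Gamma_\pm(C_\pm)$ has a unique lift $\psi_\pm:C_\pm\to B_jB_iB_j$.
We define our six-valent vertex to be
\[
\psi=(\psi_+,\psi_-,0):\ B_iB_jB_i\cong C_+\oplus C_-\oplus B_i\longrightarrow B_jB_iB_j .
\]
By the Hom formula, there is no non-zero bimodule map of degree $0$ from $B_i$ to $B_jB_iB_j$.
Hence $\Gamma_+(\psi)=v=\Gamma_-(\psi)$, and the relations (H3) hold after applying $\Gamma$.
Since $b_ib_jb_i=b_{iji}+b_i$, it follows from \eqref{eq:pairing} that
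\[
(b_ib_jb_i,\,b_jb_ib_j)\in\Z[q],\qquad
(b_ib_jb_i,\,b_jb_i)\in q\Z[q],\qquad
(b_ib_ib_jb_i,\,b_jb_ib_j)\in q^{-1}\Z[q].
\]
We can therefore apply Proposition~\ref{prop:detect} with $d=0$, $1$ and $-1$ respectively.
This proves (H3) in $\Ub(\fsl_3)$, and hence in $\Ub(\fg)$.

It remains to check (H4), which we may do in $\Ub(\fsl_4)$.
There $\Gamma_\pm$ sends our four- and six-valent vertices to the standard bimodule maps.
Indeed, each image lies in a one-dimensional space, and the scalar is fixed by the relation which evaluates the vertex with a spot on one leg.
So (H4) holds after applying $\Gamma$.
In the Hecke algebra we have
\begin{align*}
b_1b_2b_1b_3b_2b_1&=b_{w_0}+b_{1213}+b_{3121}+b_{13}+(q+q^{-1})b_{121},\\
b_3b_2b_3b_1b_2b_3&=b_{w_0}+b_{3231}+b_{1323}+b_{13}+(q+q^{-1})b_{323}.
\end{align*}
By \eqref{eq:pairing}, distinct basis elements pair into $q\Z[q]$, and $(b_{121},b_{323})\in q^2\Z[q]$.
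Thus the pairing of these two products lies in $\Z[q]$, and Proposition~\ref{prop:detect} with $d=0$ completes the proof.
\end{proof}

\section{The Morita equivalence theorem}

In this section $\bla=(\la_1,\dots,\la_r)$ is a sequence of minuscule dominant weights whose sum is small.
All weights of the tensor product are then small, so $\cH$ acts on the $T^\bla_0$-modules by Theorem~\ref{thm:action}.
Let $\Xi$ be the poset of tuples with sum zero, with its diagonal action of $W$.
For $\bmu\in\Xi$ we put $\sigma_k=\mu_1+\dots+\mu_k$.

\begin{lem}\label{lem:poset}
\leavevmode
\begin{enumerate}
\item[(i)] For $\bmu\in\Xi$ and any root $\alpha$, either all the integers $(\mu_k,\alpha)$ vanish, or the non-zero ones are a single $1$ and a single $-1$.
\item[(ii)] There is a unique $\bmu^0\in\Xi$ for which every $\sigma_k$ is antidominant.
Let
\[
K=\{i\in I\mid(\mu^0_k,\alpha_i)=0\text{ for all }k\}.
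\]
Then $x\mapsto x\bmu^0$ is a bijection $W^K\to\Xi$, and $y<x$ implies that $y\bmu^0\succ x\bmu^0$.
\end{enumerate}
\end{lem}

\begin{proof}
The integers in (i) belong to $\{0,\pm1\}$ and have sum zero.
If two were equal to $-1$, then adding $\alpha$ to both entries would show that $2\alpha$ is a weight of the tensor product.
This proves (i).

By (i), the integers $(\sigma_k,\alpha)$ either all belong to $\{0,1\}$ or all belong to $\{0,-1\}$.
So if $(\sigma_k,\alpha_i)=1$ for some $k$, then $s_i\bmu\succ\bmu$.
A maximal element of a $W$-orbit therefore has every $\sigma_k$ antidominant.
Moreover, $\sigma_k$ is zero or minuscule, and it lies in the coset $\la_1+\dots+\la_k+\mathsf Q$.
Each coset contains exactly one antidominant weight of this kind.
Hence $\bmu^0$ is unique and $\Xi$ is a single orbit.
The stabiliser of $\bmu^0$ is the common stabiliser $W_K$ of its antidominant partial sums.
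Finally, $y<x$ implies that $y\sigma\leq x\sigma$ for every antidominant weight $\sigma$.
\end{proof}

We now label the $T^\bla_0$-modules by $W^K$, and we put $M=\Delta(1)$.
Since $\bmu^0$ is the largest element of $\Xi$, the module $M$ is projective, $\nabla(1)$ is injective, and $\End(M)=\Bbbk$.
By Lemma~\ref{lem:poset}(i) and Section~\ref{sec:tensor},
\begin{equation}\label{eq:wall}
B_s\Delta(x)\ \text{ has standard factors $\Delta(x)$ and $\Delta(sx)$ if $sx\in W^K$, and is zero otherwise.}
\end{equation}
As $B_s$ is exact and self-adjoint, the same rule holds for costandard modules.
For a reduced word $\underline w$, every standard factor $\Delta(u)$ of $B_{\underline w}M$ has $u\leq w$, and $\Delta(w)$ occurs exactly once if $w\in W^K$.

The next proposition provides all of the morphisms that we need.
Its proof is a variant of the `sections of $\nabla$-flags' argument in \cite{RW18}.
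We ignore gradings in it.

\begin{prop}\label{prop:full}
Let $Z$ be a Bott--Samelson object, let $\underline x$ be a reduced word for $x\in W^K$, and let $\phi:ZM\to\nabla(x)$ be non-zero.
Then there is a morphism $f:B_{\underline x}\to Z$ in $\cH$ such that $\phi\circ f_M\neq0$.
\end{prop}

\begin{proof}
We have $\Hom(B_wM,\nabla(x))=0$ for $w<x$.
The conclusion is therefore equivalent to the existence of such a morphism from $B_x$, and so it does not depend on the choice of $\underline x$.
We argue by induction on the length of $Z$.
If $Z=\mathbf 1$, then $x=1$ and we take the identity.

Let $Z=B_sZ'$, and let $\phi':Z'M\to B_s\nabla(x)$ be the map adjoint to $\phi$.
It is non-zero, so $sx\in W^K$.
Writing $\{x,sx\}=\{y,sy\}$ with $y<sy$, we have an exact sequence
\[
0\longrightarrow\nabla(sy)\longrightarrow B_s\nabla(x)\longrightarrow\nabla(y)\longrightarrow0 .
\]
Either $\phi'$ induces a non-zero map to $\nabla(y)$, or its image lies in $\nabla(sy)$.
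By induction there is a morphism $f'$ from $B_{\underline y}$ or from $B_sB_{\underline y}$ to $Z'$ such that $\phi'\circ f'_M\neq0$.
Equivalently, $\phi\circ(B_sf')_M\neq0$.
Since $B_sB_s\cong[2]B_s$ in $\cH$, in both cases we obtain a morphism $f'':B_sB_{\underline y}\to Z$ such that $\chi=\phi\circ f''_M$ is non-zero.
If $x=sy$, we take $f=f''$.

If $x=y$, we take $f=f''\circ(\eta_sB_{\underline y})$.
Then $\phi\circ f_M=\varepsilon_s\circ\chi'$, where $\chi':B_{\underline y}M\to B_s\nabla(y)$ is the non-zero map adjoint to $\chi$.
The counit $\varepsilon_s:F_sE_s\nabla(y)\to\nabla(y)$ is non-zero, because $E_s\nabla(y)\neq0$.
Its kernel is $\nabla(sy)$, since $\Hom(\nabla(sy),\nabla(y))=0$ and $\End(\nabla(y))=\Bbbk$.
But $\Hom(B_{\underline y}M,\nabla(sy))=0$, and so $\varepsilon_s\circ\chi'\neq0$, as required.
\end{proof}

\begin{thm}\label{thm:morita}
Let $\bla$ be a sequence of minuscule dominant weights with small sum, and let $K$ be as in Lemma~\ref{lem:poset}.
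Over any field, $Z\mapsto ZM$ is an equivalence of graded $\cH$-module categories
\[
\cN_K\xrightarrow{\ \sim\ }T^\bla_0\proj ,
\]
and it sends $B_x$ to a graded lift of $P(x)$.
\end{thm}

\begin{proof}
We have $B_sM=0$ for $s\in K$, and each $\zeta_i$ acts on $M$ by zero because it has positive degree.
So the functor is well defined.
By adjunction, it is fully faithful provided that
\[
\Hom_{\cN_K}(\mathbf 1,Z)\longrightarrow\Hom(M,ZM)
\]
is bijective for every Bott--Samelson object $Z$.
The modules $M$ and $\nabla(1)$ are the projective cover and the injective hull of $L(1)$.
Composition is therefore a perfect pairing
\[
\Hom(ZM,\nabla(1))\times\Hom(M,ZM)\longrightarrow\Hom(M,\nabla(1))=\Bbbk .
\]
By Proposition~\ref{prop:full} with $x=1$, the image of our map has zero annihilator, so the map is surjective.
The dimension of $\Hom(M,ZM)$ is the multiplicity of $\Delta(1)$ in $ZM$.
By \eqref{eq:wall}, this is the right-hand side of \eqref{eq:leaves}, so the map is bijective.

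It follows that $B_xM$ is an indecomposable projective module.
Its lowest standard factor is $\Delta(x)$, so it is $P(x)$, and the functor is essentially surjective.
\end{proof}

\begin{cor}
The graded decomposition numbers of $T^\bla_0$ are the anti-spherical $p$-Kazhdan--Lusztig polynomials of $(W,W_K)$, where $p=\operatorname{char}\Bbbk$.
If $\Bbbk=\mathbb C$, then the category of finite dimensional $T^\bla_0$-modules is equivalent to the principal block of the parabolic category $\mathcal O$ of $\fg$ attached to $K$.
\end{cor}

\begin{proof}
The module $\Delta(x)$ is the quotient of $P(x)$ by the images of all maps from the $P(y)$ with $y<x$.
It thus corresponds to the standard module of $\cN_K$, which gives the first claim.
Over $\mathbb C$, the category $\cN_K$ is a graded version of the category of projective objects in the principal block \cite{Soe90,LW22}.
\end{proof}

\subsection{The level one algebras of type $\mathtt D$}

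We now take $\fg=\fso_{2m}$ with $m\geq4$ and $\bla=(\La_m,\La_m^*)$, where $\La_m=(\frac12,\dots,\frac12)$ in the usual coordinates.
Then $W_K$ has type $\mathtt A_{m-1}$, and $T^\bla_0$ is graded Morita equivalent to $\D_m$ by Theorem~\ref{thm:morita}.
We recall the classical decomposition
\begin{equation}\label{eq:spin}
V(\La_m)\otimes V(\La_m^*)\cong\bigoplus_{0\leq2j\leq m}V(\omega_j),\qquad\omega_j=(1^{2j},0^{m-2j}).
\end{equation}
The weights $\nu$ of this module with $(\nu,\nu)=2j$ form the orbit $W\omega_j$.
For $2j<m$ we have $V(\omega_j)=\bigwedge^{2j}\mathbb C^{2m}$, whose zero weight space has dimension $\binom mj$.

We shall make Rouquier's filtration \cite[Section 5.1]{Rou08} explicit for this 2-representation.
Let $\cT^j$ be the full subcategory of $T^\bla\proj$ generated by the objects of weights $\nu$ with $(\nu,\nu)\geq2j$, under the action of $\U$, sums and summands.
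Let $\cQ^j$ be the quotient of $\cT^j$ by the morphisms which factor through $\cT^{j+1}$.

\begin{lem}\label{lem:layers}
For $0\leq2j\leq m$, the 2-representation $\cQ^j$ is equivalent to $\bigoplus_\beta\R^{\omega_j}_\beta\proj$.
\end{lem}

\begin{proof}
Every weight $\nu$ of $\cQ^j$ has $(\nu,\nu)\leq2j$.
By Lemma~\ref{lem:extremal}(ii), $\cQ^j$ is therefore generated by its objects of weight $\omega_j$.

Let $J$ be the set of $i\in I$ for which $\alpha_i$ is supported on the last $m-2j$ coordinates.
The pairs $(\mu_1,\mu_2)$ with sum $\omega_j$ form a single $W_J$-orbit.
The largest is the one in which $\mu_1$ is antidominant for $J$.
Its standard module $M_j$ is projective, and $\End(M_j)=\Bbbk$.
For any other pair, there exists $i\in J$ with $(\mu_1,\alpha_i)=1$ and $(\mu_2,\alpha_i)=-1$.
The module $F_i\Delta(\mu_1,\mu_2+\alpha_i)$ surjects onto the lower of its two standard factors, which is $\Delta(\mu_1,\mu_2)$.
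Hence $P(\mu_1,\mu_2)$ is a summand of $F_iP(\mu_1,\mu_2+\alpha_i)$, and it lies in $\cT^{j+1}$.

Thus $M_j$ generates $\cQ^j$, and $E_iM_j=0$ in $\cQ^j$ for all $i$.
By Theorem~\ref{thm:cyc}(ii), $\cQ^j$ is either zero or as claimed.
Each indecomposable projective $T^\bla$-module gives an indecomposable object of exactly one $\cQ^j$.
Counting these up to shift and comparing with \eqref{eq:spin}, we see that no $\cQ^j$ is zero.
\end{proof}

\begin{lem}\label{lem:cups}
For $x\in W^K$, we have $P(x)\in\cT^j$ if and only if $c(x)\geq j$.
\end{lem}

\begin{proof}
Let $j(x)$ be the largest $j$ with $P(x)\in\cT^j$.
By Lemma~\ref{lem:layers} and Theorem~\ref{thm:cyc}(iii), the image of $P(x)$ in $\cQ^{j(x)}$ has a non-zero endomorphism of degree $2j(x)$.
So $j(x)\leq c(x)$ by \eqref{eq:end}.
To prove equality, it suffices to show that the two functions take each value equally often.
We need only check the values $j<m/2$, and $j(x)$ takes such a value $\binom mj$ times.

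Fix $t,a,b$ with $2t+a+b=m$.
The number of sequences with $t$ undecorated cups and remaining symbols $\wedge^a\vee^b$ is the ballot number $\binom mt-\binom m{t-1}$.
Such a sequence has $j$ cups if and only if $a\in\{2(j-t),2(j-t)+1\}$.
For $0\leq t\leq j<m/2$ both values of $a$ are possible, and exactly one of them makes the number $t+a$ of $\wedge$'s even.
Summing over $t$ gives $\binom mj$.
\end{proof}

We can now describe the level one algebras.
Recall that, for $\fso_{2n}$ and $k\leq n-2$, the weights of $V(\La_k)=\bigwedge^k\mathbb C^{2n}$ are the vectors in $\{0,\pm1\}^n$ with $k-2j$ non-zero entries for some $j\geq0$.

\begin{thm}\label{thm:levelone}
Let $\fg=\fso_{2n}$ with $n\geq4$, let $\Bbbk$ be any field, and suppose that $\R^{\La_k}_\beta\neq0$.
If $\La_k-\beta\in W\La_k$, then $\R^{\La_k}_\beta$ is a matrix algebra over $\Bbbk$.
Otherwise $k\leq n-2$, and $\R^{\La_k}_\beta$ is graded Morita equivalent to $\D_m^{(j)}$, where
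\[
m=\text{the number of zero entries of }\La_k-\beta\qquad\text{and}\qquad j=\tfrac12(k+m-n).
\]
\end{thm}

\begin{proof}
Every weight $\mu$ of $V(\La_k)$ has $|(\mu,\alpha_i)|\leq2$.
So if $(\mu,\alpha_i)<0$, then $\mu-\alpha_i$ is not a weight.
By Lemma~\ref{lem:extremal}(i), we may therefore assume that $\mu=\La_k-\beta$ is dominant.
If $\mu=\La_k$, then the algebra is $\Bbbk$.
This is the only possibility for the minuscule weights $\La_{n-1}$ and $\La_n$.

Otherwise $\mu=(1^{k-2j},0^m)$ with $j\geq1$ and $m\geq2j+2$.
Then $\beta$ is supported on the last $m$ nodes, which form a subdiagram of type $\mathtt D_m$.
For this subdiagram, both $\beta$ and the restriction of $\La_k$ are equal to $\omega_j$.
Comparing the presentations, we have
\[
\R^{\La_k}_\beta(\fso_{2n})=\R^{\omega_j}_{\omega_j}(\fso_{2m}).
\]
By Lemma~\ref{lem:layers}, the projective modules of the latter algebra form the weight zero part of $\cQ^j$.
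By Theorem~\ref{thm:morita} and Lemma~\ref{lem:cups}, this is the additive subcategory of $\cN_K$ generated by the $B_x$ with $c(x)\geq j$, modulo the morphisms which factor through those with $c(x)>j$.
The sum of its indecomposable objects has endomorphism algebra $\D_m^{(j)}$.
\end{proof}

\begin{cor}
In the second case of Theorem~\ref{thm:levelone}, the algebra $\R^{\La_k}_\beta$ has $\binom mj$ simple modules, and their graded characters do not depend on $\Bbbk$.
Two such algebras are graded Morita equivalent if and only if they have the same pair $(m,j)$.
\end{cor}

\begin{proof}
The simple modules were counted in Lemma~\ref{lem:cups}.
The endomorphism algebra of each indecomposable projective module has top degree $2j$, by \eqref{eq:end} and Theorem~\ref{thm:cyc}(iii).
So the graded Morita class determines $j\geq1$ and $\binom mj$, and hence also $m$.

The anti-spherical $p$-Kazhdan--Lusztig polynomials of Section~\ref{sec:arc} are independent of $p$.
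So the class of $B_xM$ in \eqref{eq:spin} is obtained by applying $b_x$, with $b_i=F_iE_i$, to the pure tensor $[M]$.
It follows that the classes of the indecomposable projective modules in $V(\omega_j)_0$ are independent of $\Bbbk$.
The divided powers in the proof of Theorem~\ref{thm:levelone} carry this over to every weight space of $V(\La_k)$.
These classes determine the graded characters, since the graded dimension of $e(\mathbf i)L$ records the multiplicities of the shifts of the projective cover of $L$ in $\R^{\La_k}_\beta e(\mathbf i)$.
\end{proof}

\begin{eg}
For $m=4$ there are $1$, $4$ and $3$ diagrams with $0$, $1$ and $2$ cups respectively.
The algebra $\D_4^{(1)}$ belongs to the adjoint representation, and it is the zigzag algebra of type $\mathtt D_4$, as in \cite{HK01}.
For a larger example, take $n=9$, $k=5$ and $\La_5-\beta=(0,0,-1,0^6)$.
Then $\R^{\La_5}_\beta$ is graded Morita equivalent to $\D_8^{(2)}$, and it has $28$ simple modules.
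\end{eg}

\begin{rem}
In type $\mathtt D_\infty$, each pair $(\La_k,\beta)$ is supported on a finite subdiagram of type $\mathtt D$.
So Theorem~\ref{thm:levelone} covers the level one algebras of this type as well.
\end{rem}

\begin{rem}
Theorem~\ref{thm:action} applies to $\R^\La_\La$ for every small dominant weight $\La$.
This includes type $\mathtt E_8$, where there are no minuscule weights, and where we do not identify the resulting $\cH$-module.
We also leave open the level one algebras of type $\mathtt B$, for which the operators $F_iE_i$ satisfy quadratic relations with unequal parameters.
\end{rem}

\end{document}
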